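\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\cT{\mathcal{T}}
\def\Osc{\operatorname{Osc}}
\def\dv{\operatorname{div}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]

\begin{document}

\title{A short proof of multi-scale homogenization\\ with bounded ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ben Arous and Owhadi proved that the effective diffusivity of a potential $\sum_{k=0}^nU_k(x/R_k)$, with $U_k$ periodic and $\alpha$-H\"older, lies between the products of the extreme eigenvalues of the one-scale diffusivities, up to a factor $e^{\pm n\epsilon}$. Here $\epsilon=C\rho^{-\alpha/2}$ and $\rho$ is the smallest ratio between scales. We derive both bounds from one identity, using only $L^2$ estimates. The argument gives $\epsilon=C\rho^{-\alpha}$, and this exponent is optimal. We also give a short derivation of the resulting anomalous growth of the mean exit times.
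\end{abstract}

\tableofcontents

\section{Introduction}

A periodic potential $V$ slows down the diffusion
\begin{equation}\label{sde}
dy_t=d\omega_t-\nabla V(y_t)\,dt ,
\end{equation}
whose covariance at large times is given by an effective diffusivity $D(V)\le I_d$. When $V$ has several scales whose ratios tend to infinity, reiterated homogenization \cite{BLP,AB} shows that their effects compound. Ben Arous and Owhadi \cite{BO} proved that this persists when the ratios stay bounded, provided they exceed a fixed constant. The matrix $D(V)$ then decays exponentially in the number of scales, and infinitely many scales make \eqref{sde} sub-diffusive. Finer results hold in dimension one \cite{O1}.

The difficulty is that the contrast of the coefficient $e^{-2V}$ can grow exponentially with the number of scales. One must add a fast scale to a slow medium with a relative error that does not depend on the contrast of that medium. The linear error estimates of Niu, Shen and Xu \cite{NSX}, and their extension to infinitely many scales by Shen, Xu and Zhuge \cite{SXZ}, depend on the ellipticity of the whole coefficient and so do not give this. Armstrong, Bou-Rabee and Kuusi \cite{ABK} treat a random analogue at weak disorder by coarse-graining.

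In \cite{BO} the upper and lower bounds have separate proofs, one primal and one dual. Each compares the cell solution of the two-scale medium with its translates and estimates a chain of error terms, including terms on the faces of the small cells. The first needs Stampacchia's $L^\infty$ bound for the corrector, and the second a pointwise bound for its gradient taken from \cite{LV}. Owhadi \cite{O2} later gave another strategy for the analogous estimate in incompressible flows. It also relies on the near periodicity of the two-scale cell solution and also has a square-root error.

We use nothing about that solution except its equation and its energy. We write the difference between the true and the homogenized energy as one integral, and move the derivatives onto the \emph{homogenized} solution. Its Hessian is controlled, in the norm weighted by the slow medium, by the slope of the slow potential alone. The Cauchy--Schwarz inequality then gives both bounds at once. There is no dual problem, no boundary term and no pointwise estimate of a corrector.

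The tools are known. The order of the induction and the use of a relative translation of the two scales come from \cite{BO}. Testing two equations against each other is the method of Murat and Tartar \cite{MT}. The skew-symmetric flux potential is classical \cite{JKO} and also appears in \cite{BO}. Averaging over a shift so as to need only square-integrable correctors is Zhikov's method \cite{Z,ZP}. Our contribution is the weighted argument of Lemma~\ref{key}, which combines them so that the slow contrast never enters. Beyond the Poincar\'e inequality and Hilbert space facts, it uses only that solutions of an elliptic equation with smooth coefficients are smooth \cite[\S6.3]{Ev}.

Section~2 sets up the model, Section~3 states the results and Section~4 proves them. The proof of the main theorem is contained in Section~\ref{mainproof}.

\section{The medium}

For a bounded $R\Z^d$-periodic function $W$, the effective diffusivity is the symmetric matrix defined by
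\begin{equation}\label{D}
l\cdot D(W)l=\inf_f\frac{\int_{[0,R]^d}|l+\nabla f|^2e^{-2W}dx}{\int_{[0,R]^d}e^{-2W}dx},\qquad l\in\R^d,
\end{equation}
where $f$ runs over the smooth $R\Z^d$-periodic functions. It is unchanged when $W$ is dilated. We write $\T^d=\R^d/\Z^d$ and $\Osc W=\sup W-\inf W$, and we consider the potentials
\begin{equation}
V_p^n(x)=\sum_{k=p}^nU_k(x/R_k)
\end{equation}
under the following hypotheses of \cite{BO}.
\begin{enumerate}
\item \underline{The potentials.} The $U_k$ are functions on $\T^d$ with $U_k(0)=0$, and for some $\alpha\in(0,1]$
\[
K_\alpha:=\sup_k\sup_{x\ne x'}\frac{|U_k(x)-U_k(x')|}{|x-x'|^\alpha}<\infty .
\]
We put $K_0=\sup_k\Osc U_k$, which is finite, and
\[
\lambda_{\min}=\inf_k\lambda_{\min}(D(U_k)),\qquad \lambda_{\max}=\sup_k\lambda_{\max}(D(U_k)),
\]
where $\lambda_{\min}(A)$ and $\lambda_{\max}(A)$ are the extreme eigenvalues of $A$. By \eqref{D}, $e^{-2K_0}\le\lambda_{\min}\le\lambda_{\max}\le1$.
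\item \underline{The scales.} We have $R_0=1$, and the ratios $R_k/R_{k-1}$ are integers. Their infimum and supremum satisfy $2\le\rho_{\min}\le\rho_{\max}<\infty$.
\end{enumerate}
The symbol $C_d$ denotes constants that depend only on $d$.

\section{Main results}

\subsection{Estimates of the effective diffusivity}

\begin{Theorem}\label{main}
For all $n\ge1$,
\begin{equation}\label{maineq}
e^{-n\epsilon}\prod_{k=0}^n\lambda_{\min}\big(D(U_k)\big)\,I_d\le D(V_0^n)\le e^{n\epsilon}\prod_{k=0}^n\lambda_{\max}\big(D(U_k)\big)\,I_d ,
\end{equation}
where
\begin{equation}\label{eps}
\epsilon=C_d\,e^{5K_0}\frac{K_\alpha}{\rho_{\min}^\alpha-1}.
\end{equation}
\end{Theorem}

\begin{Remark}
Since $\rho_{\min}^\alpha-1\ge(1-2^{-\alpha})\rho_{\min}^\alpha$, we have $\epsilon\le C\rho_{\min}^{-\alpha}$ with $C=C(d,\alpha,K_0,K_\alpha)$. Theorem~\ref{main} therefore contains the central estimate \cite[Theorem 3.1]{BO}, which is \eqref{maineq} with $\epsilon=C\rho_{\min}^{-\alpha/2}$ under the further hypothesis $\rho_{\min}^\alpha\ge K_\alpha$.
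\end{Remark}

\begin{Corollary}
If $\lambda_{\max}<1$ and $\rho_{\min}^\alpha>1+C_de^{5K_0}K_\alpha/\ln(1/\lambda_{\max})$, with the constant of \eqref{eps}, then $D(V_0^n)$ decays exponentially in $n$.
\end{Corollary}

Theorem~\ref{main} follows from an estimate for two scales. For a fast potential $U$ and a slow potential $T$ on $\T^d$, the matrix $D(U,T)$ of reiterated homogenization is defined by
\begin{equation}\label{DUT}
l\cdot D(U,T)l=\inf_{f\in C^\infty(\T^d)}\frac{\int_{\T^d}(l+\nabla f)\cdot D(U)(l+\nabla f)\,e^{-2T}dx}{\int_{\T^d}e^{-2T}dx}.
\end{equation}

\begin{Theorem}\label{two}
Let $U$ be bounded and measurable on $\T^d$, let $T$ be continuous on $\T^d$, and let $R\ge1$ be an integer. Put
\[
\delta=\sup\big\{|T(x)-T(x')|:\ \max_i|x_i-x_i'|\le1/R\big\}.
\]
Then, with $\gamma=C_d\,e^{5\Osc U}\delta$,
\begin{equation}\label{twoeq}
e^{-\gamma}D(U,T)\le D\big(U(R\,\cdot)+T\big)\le e^{\gamma}D(U,T).
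\end{equation}
\end{Theorem}

\begin{Remark}
If $T$ has H\"older seminorm $\|T\|_\alpha$, then $\delta\le\sqrt d\,\|T\|_\alpha R^{-\alpha}$. The error obtained in the proof of \cite[Theorem 3.2]{BO} is of order $(\|T\|_\alpha R^{-\alpha})^{1/2}$, for $R^\alpha\ge\|T\|_\alpha$, with a constant that also depends on the H\"older norm of $U$.
\end{Remark}

\begin{Example}
The power of $\rho_{\min}$ in \eqref{eps} is optimal. In dimension one $D(W)=(\int_0^1e^{2W}\int_0^1e^{-2W})^{-1}$ for $W$ of period one. Hence $\phi(t):=\ln D(t\sin2\pi x)=-2\ln\int_0^1e^{2t\sin2\pi x}dx$ satisfies $\phi(0)=\phi'(0)=0$ and $\phi'(1)<0$. Take $R_1=\rho$, $t=\rho^{-\alpha}$, $U_0=\sin2\pi x$ and $U_1=t\sin2\pi\rho x$. Both H\"older seminorms are at most $2\pi$, and $V_0^1=(1+t)\sin2\pi x$. As $\rho\to\infty$,
\[
\ln\frac{D(V_0^1)}{D(U_0)D(U_1)}=\phi(1+t)-\phi(1)-\phi(t)\sim\phi'(1)\,\rho^{-\alpha}.
\]
\end{Example}

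\subsection{Sub-diffusivity with infinitely many scales}

The series $V=V_0^\infty$ converges locally uniformly. Let $B_r$ be the ball of radius $r$ centered at $0$. For a bounded potential $W$ on $B_r$, let $m_{W,r}$ be the probability measure on $B_r$ with density proportional to $e^{-2W}$. Let $t_W\in H^1_0(B_r)$ solve $\frac12\dv(e^{-2W}\nabla t_W)=-e^{-2W}$, and put
\[
\cT(W,r)=\int t_W\,dm_{W,r}.
\]
When $V$ is $C^1$, $\cT(V,r)$ is the mean exit time from $B_r$ of the process \eqref{sde} started with law $m_{V,r}$.

\begin{Theorem}\label{exit}
There is $C=C(d,\alpha,K_0,K_\alpha)$ with the following property. If $\ln(1/\lambda_{\max})>C/\ln\rho_{\min}$ and $r>C$, then $\cT(V,r)=r^{2+\nu(r)}$ with
\[
\frac{\ln\frac1{\lambda_{\max}}-\frac{C}{\ln\rho_{\min}}}{\ln\rho_{\max}}-\frac C{\ln r}\le\nu(r)\le
\frac{\ln\frac1{\lambda_{\min}}+\frac{C}{\ln\rho_{\min}}}{\ln\rho_{\min}}+\frac C{\ln r}.
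\]
In particular $\liminf_{r\to\infty}\nu(r)>0$.
\end{Theorem}

\begin{Remark}
This is the application made in \cite[Theorem 3.4]{BO}. The corrections are written there as factors $1\pm C_5/\ln\rho_{\min}$. Our bounds take that form if $C_5$ is allowed to depend also on $\lambda_{\max}$. We do not revisit the results of \cite{BO} on self-similar media or its conditional pointwise estimates.
\end{Remark}

\section{Proofs}

\subsection{Homogenization with bounded ratios}\label{mainproof}

\subsubsection{From two scales to many: Theorem \ref{main}}

By \eqref{D} and \eqref{DUT},
\begin{equation}\label{sandwich}
\lambda_{\min}(D(U))\,D(T)\le D(U,T)\le\lambda_{\max}(D(U))\,D(T).
\end{equation}
For $0\le p<n$ apply Theorem~\ref{two} with $U=U_p$, $T=V_{p+1}^n(R_n\,\cdot)$ and $R=R_n/R_p$. Then $U(R\,\cdot)+T=V_p^n(R_n\,\cdot)$ and
\[
\delta\le K_\alpha\sum_{k>p}\Big(\frac{\sqrt d\,R_p}{R_k}\Big)^\alpha\le\frac{\sqrt d\,K_\alpha}{\rho_{\min}^\alpha-1}.
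\]
So $\gamma\le\epsilon$, and \eqref{twoeq} and \eqref{sandwich} give
\[
e^{-\epsilon}\lambda_{\min}(D(U_p))\,D(V_{p+1}^n)\le D(V_p^n)\le e^{\epsilon}\lambda_{\max}(D(U_p))\,D(V_{p+1}^n).
\]
Since $D(V_n^n)=D(U_n)$, these $n$ inequalities yield \eqref{maineq}.\qed

\subsubsection{The cell problem}\label{cell}

Integrals with no domain or measure indicated are taken over $\T^d$ with respect to $dx$, and matrices carry the Euclidean norm. Let $c$ be a scalar or symmetric matrix field on $\T^d$, bounded above and below by positive constants. Define the symmetric matrix $H(c)$ by
\[
l\cdot H(c)l=\min\Big\{\int\nabla w\cdot c\nabla w:\ w-l\cdot x\in H^1(\T^d)\Big\}.
\]
The map $H$ is monotone, homogeneous of degree one and invariant under translations of $c$. The minimizer $w$ satisfies $\dv(c\nabla w)=0$. Consequently $\int c\nabla w=H(c)l$, and
\begin{equation}\label{orth}
l\cdot H(c)l=\int\nabla w'\cdot c\nabla w\qquad\text{whenever }w'-l\cdot x\in H^1(\T^d).
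\end{equation}

Given $U$, put
\[
a=e^{-2U}\Big/\int e^{-2U},\qquad \bar a=H(a)=D(U),\qquad\Lambda=e^{2\Osc U}.
\]
Then $\Lambda^{-1}\le a\le\Lambda$ and $\Lambda^{-1}I_d\le\bar a\le I_d$. Let $x_k+\chi_k$ be the minimizer for $c=a$ and $l=e_k$, with $\int\chi_k=0$. By orthogonality,
\begin{equation}\label{pyth}
\int a|e_k+\nabla\chi_k|^2+\int a|\nabla\chi_k|^2=1 .
\end{equation}
The field $g=a(e_k+\nabla\chi_k)-\bar ae_k$ is divergence free with mean zero, and $\int|g|^2\le\Lambda$ by \eqref{pyth}. Solve $\Delta h=g$ on $\T^d$ by Fourier series, so that $\dv h=0$. The skew-symmetric matrix $(\sigma_k)_{ij}=\partial_jh_i-\partial_ih_j$ is in $H^1(\T^d)$ and satisfies $\dv\sigma_k=g$, where $(\dv\sigma)_i=\sum_j\partial_j\sigma_{ij}$. Thus
\begin{equation}\label{dec}
(a-\bar a)e_k=\dv\sigma_k-a\nabla\chi_k .
\end{equation}
The Poincar\'e inequality gives $\int\chi_k^2\le\Lambda/4\pi^2$ and $\int|\sigma_k|^2\le4\int|\nabla h|^2\le\Lambda/\pi^2$. Hence
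\begin{equation}\label{M}
M:=\Big(\sum_{k=1}^d\big(\chi_k^2+|\sigma_k|^2\big)\Big)^{1/2}\quad\text{satisfies}\quad\int M^2\le d\Lambda .
\end{equation}

\subsubsection{Both bounds at once: Theorem \ref{two}}

Let $Q=[-\frac12,\frac12]^d$. For $F$ defined on $\T^d$ and $y\in Q$, write $F^y(x)=F(Rx+y)$. This is again defined on $\T^d$, because $R$ is an integer.

\begin{Lemma}\label{key}
Let $S\in C^\infty(\T^d)$, $b=e^{-2S}$ and $L=\|\nabla S\|_\infty$. For every $l\ne0$ there is $y\in Q$ such that $E=l\cdot H(a^yb)l$ and $\bar E=l\cdot H(\bar ab)l$ satisfy
\[
|\ln(E/\bar E)|\le7d\,\Lambda^{5/2}L/R .
\]
\end{Lemma}

\begin{proof}
\emph{The homogenized solution.} Let $v$ be the minimizer for $\bar E$. It is smooth and does not depend on $y$. Differentiate $\dv(b\bar a\nabla v)=0$ in $x_k$ and test with the periodic function $\partial_kv$:
\[
\int b\,\nabla\partial_kv\cdot\bar a\nabla\partial_kv=2\int b\,\partial_kS\;\nabla\partial_kv\cdot\bar a\nabla v .
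\]
By Cauchy--Schwarz the left side is at most $4L^2\bar E$. Since $\bar a\ge\Lambda^{-1}I_d$, the function $G=|\nabla^2v|+L|\nabla v|$ satisfies
\begin{equation}\label{hess}
\int b\,G^2\le2(4d+1)\Lambda L^2\bar E\le10d\,\Lambda L^2\bar E .
\end{equation}

\emph{The shift.} By Fubini, the average of $\int b\,(M^yG)^2$ over $y\in Q$ equals $\int M^2\int b\,G^2$. By \eqref{M} and \eqref{hess} we can fix $y$ with
\begin{equation}\label{shift}
\int b\,(M^yG)^2\le10d^2\Lambda^2L^2\bar E .
\end{equation}

\emph{The identity.} Let $u$ be the minimizer for $E$. By \eqref{orth}, $E=\int b\,\nabla u\cdot a^y\nabla v$ and $\bar E=\int b\,\nabla u\cdot\bar a\nabla v$. Subtract, and insert \eqref{dec} in the rescaled form $R(a^y-\bar a)e_k=\dv(\sigma_k^y)-a^y\nabla(\chi_k^y)$:
\begin{align}
R\,(E-\bar E)&=\sum_k\int b\,\partial_kv\;\nabla u\cdot\big(\dv(\sigma_k^y)-a^y\nabla(\chi_k^y)\big)\notag\\
&=\sum_k\int\nabla u\cdot\big(-\sigma_k^y\,\nabla(b\,\partial_kv)+a^yb\,\chi_k^y\,\nabla\partial_kv\big).\label{id}
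\end{align}
For the first term we used that $\dv(b\,\partial_kv\,\sigma_k^y)$ has mean zero and, by skew-symmetry, is divergence free. It is therefore orthogonal to $\nabla u$. For the second we tested $\dv(a^yb\nabla u)=0$ with $\chi_k^y\,\partial_kv\in H^1(\T^d)$.

Since $|\nabla b|\le2Lb$, the sum of the integrands in \eqref{id} is at most $2\Lambda\,b\,|\nabla u|\,M^yG$ in absolute value. Also $\int b|\nabla u|^2\le\Lambda E$. Cauchy--Schwarz and \eqref{shift} give
\[
R\,|E-\bar E|\le7d\,\Lambda^{5/2}L\,\sqrt{E\bar E}.
\]
The lemma follows from $|\ln t|\le|t^{1/2}-t^{-1/2}|$ with $t=E/\bar E$.
\end{proof}

It remains to smooth $T$ and remove the shift. Add a constant to $T$ so that $\int e^{-2T}=1$. Then
\[
D\big(U(R\,\cdot)+T\big)=\frac{H(a^0e^{-2T})}{\int a^0e^{-2T}},\qquad D(U,T)=H(\bar ae^{-2T}).
\]
Fix a smooth probability density $\eta$ supported in $Q$, and let $S(x)=\int_QT(x-z/R)\eta(z)\,dz$. Since $\nabla S(x)=R\int_Q\big(T(x-z/R)-T(x)\big)\nabla\eta(z)\,dz$, we have
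\[
L\le C_dR\delta,\qquad\text{and}\qquad|S(x-y/R)-T(x)|\le\delta\quad\text{for all }x\text{ and all }y\in Q .
\]
Given $l\neq0$, take $y$ from Lemma~\ref{key}. Each of the following three ratios lies in $[e^{-2\delta},e^{2\delta}]$:
\begin{itemize}
\item $l\cdot H(a^0e^{-2T})l\,/\,E$, because $a^yb$ is a translate of $a^0\,b(\cdot-y/R)$;
\item $l\cdot H(\bar ae^{-2T})l\,/\,\bar E$, because $|S-T|\le\delta$;
\item $\int a^0e^{-2T}\big/\int e^{-2T}$, because on each of the $R^d$ cubes of side $1/R$ tiling $\T^d$ the function $a^0$ has mean one and $T$ varies by at most $\delta$.
\end{itemize}
With Lemma~\ref{key} this gives
\[
\Big|\ln\frac{l\cdot D(U(R\,\cdot)+T)l}{l\cdot D(U,T)l}\Big|\le6\delta+C_d\Lambda^{5/2}\delta .
\]
As $\Lambda^{5/2}=e^{5\Osc U}$ and $l$ is arbitrary, Theorem~\ref{two} is proved, and with it Theorem~\ref{main}.\qed

\subsection{Exit times: Theorem \ref{exit}}

We follow the plan of \cite{BO}: homogenize the small scales and treat the others as a perturbation. A variational formula replaces the martingale argument and the $L^\infty$ bounds used there.

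Write $m=m_{W,r}$. The equation for $t_W$ reads $\frac12\int\nabla t_W\cdot\nabla f\,dm=\int f\,dm$ for $f\in H_0^1(B_r)$. By Cauchy--Schwarz, with equality at $f=t_W$,
\begin{equation}\label{var}
\cT(W,r)=2\sup_{0\ne f\in H_0^1(B_r)}\frac{(\int f\,dm)^2}{\int|\nabla f|^2dm}.
\end{equation}
Replacing $f$ by $|f|$, we may restrict the supremum to $f\ge0$. It follows that
\begin{equation}\label{stab}
|\ln\cT(W,r)-\ln\cT(W',r)|\le6\Osc_{B_r}(W-W').
\end{equation}

\begin{Lemma}\label{per}
There is $c_d\ge2$ such that, if $W$ is bounded and $R\Z^d$-periodic and $r\ge c_dRe^{4\Osc W}$, then
\[
C_d^{-1}r^2\le\lambda_{\max}(D(W))\,\cT(W,r)\le C_d\,r^2 .
\]
\end{Lemma}

\begin{proof}
By scaling we may take $R=1$. Use the notation of Section~\ref{cell} with $U=W$, and let $\lambda=\lambda_{\max}(\bar a)\ge\Lambda^{-1}$. The hypothesis is $r\ge c_d\Lambda^2$, so $\Lambda^2\le\lambda r^2$. For $c_d$ large, counting unit cubes gives $m(B_{r/2})\ge1/C_d$, and $\int F\,dm\le C_d\int aF$ for every periodic $F\ge0$.

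For the lower bound, fix $0\le\zeta_0\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. Put $\zeta=\zeta_0(\cdot/r)$ and $f=\zeta+\sum_k\chi_k\partial_k\zeta$. Then
\[
\nabla f=\sum_k\big((e_k+\nabla\chi_k)\partial_k\zeta+\chi_k\nabla\partial_k\zeta\big).
\]
Since $\int a|e_k+\nabla\chi_k|^2\le\lambda$ and $\int a\chi_k^2\le\Lambda^2$,
\[
\int f\,dm\ge\frac1{C_d}-\frac{C_d\Lambda}r,\qquad\int|\nabla f|^2dm\le C_d\Big(\frac\lambda{r^2}+\frac{\Lambda^2}{r^4}\Big)\le\frac{2C_d\lambda}{r^2}.
\]
For $c_d$ large, \eqref{var} gives the lower bound.

For the upper bound, let $l$ be a unit vector with $\bar al=\lambda l$. Let $w$ be the corresponding minimizer and $q=a\nabla w$. Then $\dv q=0$ and $\int l\cdot q=\int|q|^2/a=\lambda$. The periodic function $l\cdot q-\lambda a$ has mean zero and $L^2$ norm at most $2\Lambda^{1/2}$. It therefore equals $\dv\theta$ for a periodic field $\theta$ with $\int|\theta|^2\le\Lambda$. The field $j=(l\cdot x)q-\theta$ satisfies $\dv j=\lambda a$ in $\R^d$, and
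\[
\int|j/a|^2dm\le C_d(\lambda r^2+\Lambda^2)\le2C_d\lambda r^2 .
\]
For $f\in H_0^1(B_r)$ we have $\lambda\int f\,dm=-\int(j/a)\cdot\nabla f\,dm$. Cauchy--Schwarz and \eqref{var} give the upper bound.
\end{proof}

We now prove Theorem~\ref{exit}. Constants $C$ depend on $d,\alpha,K_0,K_\alpha$, and $\rho=\rho_{\min}$. For $r\ge c_de^{4K_0}$, let $n$ be the largest integer with $c_dR_ne^{4(n+1)K_0}\le r$. Lemma~\ref{per} applies to $V_0^n$, and
\begin{equation}\label{n}
n\ln\rho\le\ln r\le(n+1)(\ln\rho_{\max}+4K_0)+C .
\end{equation}
Since $r<c_dR_{n+1}e^{4(n+2)K_0}$, at most $C(1+n/\ln\rho)$ indices $k>n$ have $R_k\le r$. Each contributes at most $K_0$ to the oscillation of $V-V_0^n$ on $B_r$. The indices with $R_k>r$ contribute at most $K_\alpha\sum_{R_k>r}(2r/R_k)^\alpha\le C$ in total. Hence
\[
\Osc_{B_r}(V-V_0^n)\le C(1+n/\ln\rho).
\]
Combine this with \eqref{stab}, Lemma~\ref{per} and Theorem~\ref{main}. As $\epsilon\le C/\ln\rho$ and $\ln(1/\lambda_{\min})\le2K_0$, we obtain
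\[
n\Big(\ln\frac1{\lambda_{\max}}-\frac C{\ln\rho}\Big)-C\le\nu(r)\ln r\le n\Big(\ln\frac1{\lambda_{\min}}+\frac C{\ln\rho}\Big)+C .
\]
The upper bound for $\nu(r)$ follows from \eqref{n}. Let $\kappa$ be the factor multiplying $n$ on the left. If the constant in the theorem is large enough, then $0<\kappa\le2K_0$, and \eqref{n} gives
\[
\nu(r)\ge\frac{\kappa}{\ln\rho_{\max}+4K_0}-\frac C{\ln r}\ge\frac{\kappa-8K_0^2/\ln\rho}{\ln\rho_{\max}}-\frac C{\ln r}.
\]
This is the lower bound.\qed

\end{document}
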